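\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\les}{\lesssim}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fg}{{\mathfrak g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of global existence for the Einstein vacuum equations
in wave coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

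\begin{abstract}
We give a short proof of the theorem of Lindblad and Rodnianski that small
vacuum data which are Schwarzschild outside a ball have a global development
in wave coordinates. We obtain their energy bound, their decay rate
$t^{-1+C\ve}$ for the metric, and causal geodesic completeness, using five
vector fields instead of ten.

The metric density and one projection of it satisfy a triangular system with
smooth coefficients. We control this system by applying a single energy
inequality twice. The proof does not compute the quadratic terms of the Ricci
tensor, commute vector fields with a null frame, integrate along
characteristics, or use induction on the number of vector fields.
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem for the Einstein vacuum equations
$$
R_{\mu\nu}=0
$$
near the Minkowski metric $m=-dt^2+dx^2$. The data are a Riemannian metric
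$g_0$ on $\R^3$ and a symmetric tensor $k_0$, which are to be the first and
second fundamental forms of the slice $t=0$. They are subject to the constraints
\begin{equation}\label{constraints}
R(g_0)-|k_0|^2+(\tr k_0)^2=0,\qquad \nabla^j (k_0)_{ij}-\nabla_i\tr k_0=0 .
\end{equation}
Coordinates are called \emph{wave coordinates} if
\begin{equation}\label{gauge}
\Gamma_\mu:=g^{\al\be}\big(\pa_\al g_{\be\mu}-\tfrac12\pa_\mu g_{\al\be}\big)=0,
\qquad\text{equivalently}\qquad
\pa_\mu\big(\sqrt{|\det g|}\,g^{\mu\nu}\big)=0 .
\end{equation}
By the definition of the Ricci tensor,
$-2R_{\mu\nu}=g^{\al\be}\pa_\al\pa_\be g_{\mu\nu}
-\pa_\mu\Gamma_\nu-\pa_\nu\Gamma_\mu-F_{\mu\nu}$, where $F$ is a linear
combination, with numerical coefficients, of contractions of
$g^{-1}\otimes g^{-1}\otimes\pa g\otimes\pa g$. In wave coordinates the vacuum
equations therefore become the \emph{reduced Einstein equations}
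\begin{equation}\label{reduced}
g^{\al\be}\pa_\al\pa_\be g_{\mu\nu}=F_{\mu\nu}(g)(\pa g,\pa g),
\end{equation}
which Choquet-Bruhat \cite{CB} solved locally in time.\footnote{One often
simplifies $F$ by adding multiples of $\Gamma$. For data satisfying
\eqref{constraints} and \eqref{gauge} this does not change the solution.}

Christodoulou and Klainerman \cite{CK} proved the global stability of Minkowski
space by a geometric method, following the semiglobal result of Friedrich
\cite{Fr}. The system \eqref{reduced} violates the null condition of \cite{K2},
so the usual small data theory does not apply to it. Lindblad and Rodnianski
\cite{LR1} found that it satisfies a \emph{weak} null condition, for which the
model is
\begin{equation}\label{model}
\Box\psi=0,\qquad \Box\phi=(\pa_t\psi)^2 .
\end{equation}
They proved global existence in wave coordinates in \cite{LR2} for data that are
Schwarzschild outside a ball, which exist by \cite{Co,CD}, and in \cite{LR3} for
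general asymptotically flat data.

Their argument is the most elementary one known to us. It computes the quadratic
terms and decomposes them, together with the commutators and the differentiated
gauge condition, in a null frame. It then obtains sharp pointwise bounds by
integration along characteristics. Both the pointwise bounds and the energy
bounds are proved by induction on the number of vector fields. Lindblad and
Taylor \cite{LT} streamlined the commutation with Lie derivatives, and LeFloch and
Ma \cite{LM1,LM2} developed a version on hyperboloidal slices. Other proofs use
compactification and Nash--Moser iteration (Hintz and Vasy \cite{HV}, with a short
treatment of the exterior region by Hintz \cite{Hi}), a geometric null foliation
(Keir \cite{Ke}), or the Newman--Unti gauge (Luk, Oh and Warnick \cite{LOW}). See
\cite{Sh} for a survey. These works treat more general data, or matter, or finer
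asymptotics. Our aim is only to prove the theorem of \cite{LR2} as simply as we
can.

The model \eqref{model} is handled by two energy estimates and the
Klainerman--Sobolev inequality. We show that the same is true of
\eqref{reduced}. All of the structure is put into one lemma about the
undifferentiated equations, Lemma \ref{le:system}, in a form that is preserved by
the Leibniz rule. Once the vector fields have been applied, no tensor is
decomposed again.

Several ingredients are borrowed. The weak null structure, and the control of the
quasilinear terms by the gauge condition and a Hardy inequality, are from
\cite{LR1,LR2}. The metric density is the classical unknown of Landau and
Lifshitz \cite{LL}. The use of $x/t$ in place of $x/|x|$ comes from the
semi-hyperboloidal frame of \cite{LM1}. Our energy inequality is a form of
Alinhac's ghost weight estimate \cite{A}; see \cite{D} for weights that decay
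inside the cone. Its space-time term is the conformal energy density familiar
from \cite{K2}. The closest precedents for our second energy are the separate
energy estimates for good components of a tensor in \cite{HV,BFJST,G}. Our
contribution is the system of Lemma \ref{le:system}, and the observation that two
energies, with the same number of derivatives, close the whole argument.

\section{The main results and the plan of the proof}

Write $r=|x|$ and $h=g-m$. Let $Z$ denote any of the vector fields
$$
\pa_\al,\qquad x_i\pa_j-x_j\pa_i,\qquad t\pa_i+x_i\pa_t,\qquad t\pa_t+x^i\pa_i .
$$
They act on Cartesian components. We write $Z^I$ for a product of $|I|$ of them,
and $Z^{\le n}f$ for the array $(Z^If)_{|I|\le n}$. Arrays carry the Euclidean
norm, $\|\cdot\|$ is the norm of $L^2(\R^3)$, and
$$
|f|_n=|Z^{\le n}f|,\qquad
E_N(t)=\sup_{0\le s\le t}\|\pa Z^{\le N}h(s,\cdot)\|^2 .
$$
The Schwarzschild metric in wave coordinates, with parameter $M\ge0$, is
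$$
g_s=-\frac{r-2M}{r+2M}\,dt^2+\frac{r+2M}{r-2M}\,dr^2
+(r+2M)^2(d\theta^2+\sin^2\theta\,d\varphi^2).
$$
For $N\ge10$ the following is the main theorem of \cite{LR2}.

\begin{theorem}\label{th:main}
For each $N\ge5$ there are $\ve_0>0$ and $C_N$ with the following property.
Let $(g,\pa_tg)|_{t=0}$ be smooth data which satisfy the constraints
\eqref{constraints} and the wave coordinate condition \eqref{gauge}, and which
equal $(g_s,0)$ for $r>1$. Assume that
$$
\ve=\sqrt{E_N(0)}+M<\ve_0 .
$$
Then \eqref{reduced} has a unique smooth solution for all $t\ge0$. It satisfies
\eqref{gauge} and $R_{\mu\nu}=0$, and
\begin{align}
E_N(t)&\le16\,\ve^2(1+t)^{2C_N\ve},\label{mainE}\\
\|g(t,\cdot)-m\|_{L^\infty}&\le C_N\,\ve\,(1+t)^{-1+C_N\ve}.\label{mainD}
\end{align}
\end{theorem}

Negative times follow by reflection. We also recover the geometric consequence
given in \cite{LR2}.

\begin{theorem}\label{th:geom}
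Let $(\R^3,g_0,k_0)$ be a smooth solution of \eqref{constraints} with
$g_0=(1+M/r)^4dx^2$ and $k_0=0$ for $r>1$. Suppose that
$$
\|g_0-dx^2\|_{H^6(r<1)}+\|k_0\|_{H^5(r<1)}+M
$$
is sufficiently small. Then the data have a future causally geodesically complete
vacuum development with global wave coordinates. In these coordinates the
curvature tensor tends to zero along every future directed causal geodesic.
\end{theorem}

{\bf The unknowns.} We replace $h$ by the perturbation $\phi$ of the metric
density, which is exactly divergence free. The only quadratic term that is not of
null type points in a single direction $\ell\otimes\ell$. Projecting this
direction out of $\phi$ gives a second unknown $\psi$, and the pair $(\psi,\phi)$
satisfies a perturbation of \eqref{model}.

{\bf The continuity argument.} We assume that the energy norm of $\phi$ grows at
most like $t^{1/10}$. This makes the null terms, the cubic terms and the
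commutators harmless. The projection also creates a linear term in the equation
for $\psi$, and a weight that decays inside the light cone makes it integrable in
time. So the weighted energy of $\psi$ grows only like $t^{C\ve}$. Since $\psi$
enters the equation for $\phi$ quadratically, the same then holds for $\phi$.

{\bf Standard results used.} Apart from the inequalities of Sobolev, Hardy and
Gronwall and Kirchhoff's formula, we use three facts.

\smallskip
(i) \emph{Local theory} \cite{CB,H2,R}. The data of Theorem \ref{th:main} have a
unique smooth solution of \eqref{reduced} on a maximal slab $[0,T_*)\times\R^3$.
It satisfies \eqref{gauge} and $R_{\mu\nu}=0$. If $h$ stays uniformly small and
$\pa h$, $\pa^2h$ stay bounded, then $T_*=\infty$. The radial speed of light of
$g_s$ is at most one, so by uniqueness in domains of dependence $g=g_s$ for
$r\ge t+1$.

\smallskip
(ii) \emph{The Klainerman--Sobolev inequality} \cite{K1}, \cite[Ch.~II]{So}. For
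smooth $f$,
\begin{equation}\label{KS}
(1+t+r)(1+|t-r|)^{1/2}|f(t,x)|\le C\|Z^{\le2}f(t,\cdot)\| .
\end{equation}

(iii) \emph{H\"ormander's inequality} \cite{H1}, \cite[Ch.~II]{So}. If $f$ is
smooth with zero Cauchy data at $t=0$, and $\Box=m^{\al\be}\pa_\al\pa_\be$, then
\begin{equation}\label{Hor}
(1+t+r)|f(t,x)|\le C\int_0^t\!\!\int_{\R^3}
\frac{|\Box f|_2(s,z)}{1+s+|z|}\,dz\,ds .
\end{equation}
This is needed only for \eqref{mainD}, after global existence has been proved.

\smallskip
Constants $C$, and those implicit in $\les$, depend only on $N$. We always take
$\ve>0$ small in terms of them. Indices of tensors other than $g$ are moved
with $m$.

\section{The Einstein equations for the metric density}

Set
$$
\fg^{\mu\nu}=\sqrt{|\det g|}\,g^{\mu\nu}=m^{\mu\nu}+\phi^{\mu\nu},\qquad
P=\fg^{\al\be}\pa_\al\pa_\be=\Box+\phi^{\al\be}\pa_\al\pa_\be .
$$
The differential of $h\mapsto\phi$ at $0$ is $\Lambda h=-h+\frac12m\tr h$, where
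$\tr h=m^{\al\be}h_{\al\be}$. One checks that $\Lambda^2=1$ and $|\Lambda h|=|h|$.
So near $0$ each of $h$, $\phi$ is a smooth function of the other, and
\begin{equation}\label{hphi}
\phi=\Lambda h+O(|h|^2),\qquad h=\Lambda\phi+O(|\phi|^2).
\end{equation}

\begin{lemma}\label{le:einstein}
As long as $\phi$ is small,
\begin{equation}\label{einstein}
\pa_\mu\phi^{\mu\nu}=0,\qquad
P\phi^{\mu\nu}=B^{\mu\nu}+G^{\mu\nu}(\phi)(\pa\phi,\pa\phi).
\end{equation}
Here $G(\phi)$ is a quadratic form depending smoothly on $\phi$, with $G(0)=0$.
The term $B^{\mu\nu}$ is a linear combination, with constant coefficients, of
expressions obtained from $\pa\phi\otimes\pa\phi$ by contraction with $m$. Each
has either two free indices $\mu,\nu$, or none and a factor $m^{\mu\nu}$.
\end{lemma}

\begin{proof}
The first equation is \eqref{gauge}. Differentiate the identity
$$
\pa\phi^{\mu\nu}=\sqrt{|\det g|}\,
\big(\tfrac12g^{\mu\nu}g^{\al\be}-g^{\mu\al}g^{\nu\be}\big)\pa g_{\al\be}
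$$
and use \eqref{reduced}. This shows that $P\phi$ is $|\det g|$ times a linear
combination of contractions of $\pa g\otimes\pa g$ with copies of $g^{-1}$.
Replacing $g$ by $m$ and $\pa g$ by $\Lambda\pa\phi$ gives $B$, with an error of
the form $G$.
\end{proof}

We never need the values of the coefficients in $B$. The next lemma lets us pass
between the energies of $h$ and $\phi$.

\begin{lemma}\label{le:compare}
Fix $t$. If $\sup_x|\phi|_{N-2}$ is small and $A=\|\pa Z^{\le N}\phi\|$, then
$\|\pa Z^{\le N}(h-\Lambda\phi)\|\les A^2$. In particular
$\|\pa Z^{\le N}h\|\le A+CA^2$. The same holds with $h$ and $\phi$ interchanged.
\end{lemma}

\begin{proof}
By \eqref{hphi} and the chain rule,
$|\pa(h-\Lambda\phi)|_N\les|\phi|_{N-2}|\pa\phi|_N+|\phi|_N|\pa\phi|_{N-2}$.
All $Z^I\phi$ vanish at spatial infinity. The inequalities
$\|f\|_{L^\infty}\les\|\nabla f\|_{H^1}$ and $\|f/r\|\le2\|\nabla f\|$ therefore
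give $|\phi|_{N-2}\les A$ and $\|r^{-1}|\phi|_N\|\les A$. Finally
$r|\pa\phi|_{N-2}\les A$ by \eqref{KS}.
\end{proof}

\section{Vector fields and the interior region}

Let
$$
\tau=t+2,\qquad y=\frac x\tau,\qquad u=\tau-\frac{r^2}\tau,\qquad
(\ell_\al)=(1,-y).
$$
Under a time integral, $\tau$ refers to the variable of integration. Define
$$
D=\{t\ge0,\ u\ge1\},\qquad D_t=\{x:\ r\le r_t\},\quad r_t=\sqrt{\tau^2-\tau}.
$$
Thus $D_t$ is the slice of $D$ at time $t$, and $\tau-1<r_t<\tau-\frac12$. Since
$u=(\tau-r)(1+|y|)$, in $D$ we have
$$
|y|<1,\qquad 1\le u\le\tau,\qquad u\sim1+r_t-r,\qquad u\les1+|t-r| .
$$
For $r\ge r_t$ the metric is $g_s$.

The vector fields
$$
S=\tau\pa_t+x^i\pa_i,\qquad \Omega_i=\tau\pa_i+x_i\pa_t,\qquad
\Omega_{ij}=x_i\pa_j-x_j\pa_i
$$
are constant linear combinations of the $Z$. With $\Omega_0=0$, direct calculation
gives
\begin{equation}\label{ids}
\pa_\al=\ell_\al\pa_t+\frac{\Omega_\al}\tau,\qquad
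u\pa_t=S-y^i\Omega_i,\qquad
\ell^\al\ell_\al=-\frac u\tau,\qquad
du=2\ell-\frac u\tau\,dt .
\end{equation}
The $Z$ span a Lie algebra, and $[Z,\pa_\al]$ is a constant combination of the
$\pa_\be$. Hence $|\pa f|_n\sim|\pa Z^{\le n}f|$, and by \eqref{ids}
\begin{equation}\label{gain}
u\,|\pa f|_n\les|f|_{n+1}\qquad\text{in }D.
\end{equation}
Expanding the squares shows that
\begin{equation}\label{Q}
Q[f]:=\frac1{\tau^2}\Big(|Sf|^2+\sum_i|\Omega_if|^2+\sum_{i<j}|\Omega_{ij}f|^2\Big)
=(1+|y|^2)|\pa f|^2+4\,\pa_tf\;y^i\pa_if .
\end{equation}
In $D$ the identities \eqref{ids} give $|\pa f|\les\tau Q[f]^{1/2}$, so for every $Z$
\begin{equation}\label{QZ}
\tau^{-2}|Zf|^2\les Q[f]\les|\pa f|^2\qquad\text{in }D.
\end{equation}

We write $\cO(f)$ for a linear combination of the components of $f$ whose
coefficients are fixed polynomials in $y$ and $1/\tau$. If $a$ is such a
polynomial, then so are $Za$, $\tau\pa a$ and $Z\tau/\tau$. The Leibniz rule
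therefore gives
\begin{equation}\label{leibniz}
|\cO(\tau^{-j}f)|_n\les\tau^{-j}|f|_n\qquad\text{in }D.
\end{equation}

For $F\ge0$ on $D_t$ and $|\omega|=1$, let
$\cI F(r\omega)=\int_r^{r_t}F(\rho\omega)\,d\rho$. We have the Hardy inequality
\begin{equation}\label{hardy}
\|u^{-p}\cI F\|_{L^2(D_t)}\les\|u^{1-p}F\|_{L^2(D_t)},\qquad p=1,\ \tfrac32 .
\end{equation}
Indeed $r\,\cI F\le\cI(rF)$, so with $s=r_t-r$ this reduces to the classical
inequality
$$
\int_0^\infty(1+s)^{-2p}\Big(\int_0^sf\Big)^2ds
\le(p-\tfrac12)^{-2}\int_0^\infty(1+s)^{2-2p}f^2\,ds .
$$

\section{The weak null condition as a triangular system}

Fix $\chi\in C_0^\infty(|y|<2)$ with $\chi=1$ for $|y|\le1$. Define
$$
(\Pi k)^{\mu\nu}=k^{\mu\nu}-k^{00}\ell^\mu\ell^\nu,\qquad
\psi=\chi(y)\,\Pi\phi,\qquad \lambda^\nu=\ell_\mu\phi^{\mu\nu}.
$$
Then $\Pi(\ell\otimes\ell)=0$, and $\psi=\Pi\phi$ in $D$. A \emph{remainder} is an
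expression of the form
$$
\cR=\cO(\tau^{-1}Z^{\le1}\phi\otimes\pa\phi)+\cO(\tau^{-2}\phi\otimes\phi)
+\cO\big(G(\phi)(\pa\phi,\pa\phi)\big).
$$

\begin{lemma}\label{le:system}
There are a quadratic form $q$ with constant coefficients and remainders
$\cR_1,\cR_2$ such that, in $D$,
\begin{align}
P\phi&=q(\pa_t\psi)\,\ell\otimes\ell+\cR_1,\label{sysphi}\\
P\psi&=\cO(\tau^{-2}Z^{\le1}\phi)+\cR_2,\label{syspsi}\\
\pa\lambda&=\cO(\tau^{-1}Z^{\le1}\phi).\label{syslam}
\end{align}
\end{lemma}

\begin{proof}
Put $k=\pa_t\phi$. By \eqref{ids} and $\pa_\mu\phi^{\mu\nu}=0$,
\begin{equation}\label{good}
\pa_\al\phi-\ell_\al k,\qquad(\ell^\al\ell_\al)\,k,\qquad\ell_\mu k^{\mu\nu}
\qquad\text{are all }\ \cO(\tau^{-1}Z^{\le1}\phi).
\end{equation}
Since $\pa\ell=\cO(\tau^{-1})$, the first and third of these give \eqref{syslam}.

Up to a remainder we may replace each $\pa_\al\phi$ in $B$ by $\ell_\al k$. The
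result is a combination of contractions of $\ell\otimes k\otimes\ell\otimes k$.
If an $\ell$ is contracted, then it is contracted with the other $\ell$ or with a
$k$, and by \eqref{good} the term is a remainder. In all other terms the two free
indices are those of the two $\ell$'s. These terms add up to
$$
\ell^\mu\ell^\nu q(k),\qquad q(k)=c_1k^{\al\be}k_{\al\be}+c_2(\tr k)^2,
$$
for some constants $c_1,c_2$. Every term of $q(\Pi k)-q(k)$ contains a contracted
$\ell$, so this difference is a remainder. So is $q(\pa_t\psi)-q(\Pi k)$, because
$\pa_t\psi=\Pi k+\cO(\tau^{-1}\phi)$. This proves \eqref{sysphi}.

It follows that $\Pi P\phi$ is a remainder. Each entry $a$ of $\Pi$ is a polynomial
in $y$, and
$$
P(a\phi)-aP\phi=2m^{\al\be}\pa_\al a\,\pa_\be\phi+(\Box a)\phi
+\phi^{\al\be}\big(2\pa_\al a\,\pa_\be\phi+(\pa_\al\pa_\be a)\phi\big).
$$
The last term is a remainder. The first two are $\cO(\tau^{-2}Z^{\le1}\phi)$,
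because $m^{\al\be}(\pa_\al y_i)\pa_\be=\tau^{-2}\Omega_i$. This proves
\eqref{syspsi}.
\end{proof}

Outside $D$ everything is explicit. There $r\ge\tau/2$, and the formula for $g_s$
gives
\begin{equation}\label{ext1}
|\pa^j\phi|_{N+1}+|\pa^j\psi|_{N+1}\les Mr^{-1-j},\qquad j\le2,\quad r\ge r_t .
\end{equation}
Recall that $\Box Z=(Z+c_Z)\Box$, where $c_Z=2$ for the scaling field and $c_Z=0$
otherwise. Hence \eqref{einstein} and \eqref{ext1} give
\begin{equation}\label{ext2}
|\Box\phi|_N+|PZ^{\le N}\phi|\les M^2r^{-4},\qquad
|PZ^{\le N}\psi|\les Mr^{-3},\qquad r\ge r_t .
\end{equation}

\section{The bootstrap assumption and decay estimates}

Let $\de=1/10$. We use the two weights
$$
w_1=1+u^{-2\de},\qquad w_2=u^{-1/2}\qquad\text{in }D,
$$
extended outside $D$ by their values at $u=1$. With $w'=dw/du$, both satisfy
\begin{equation}\label{weights}
w'<0,\qquad u^{-1-2\de}w\les|w'|\le u^{-1}w\qquad\text{in }D.
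\end{equation}
For an array $f$ define, summing over its components,
$$
\cE_w[f](t)^2=\int_{\R^3}w\,|\pa f|^2dx
+\frac12\int_0^t\!\!\int_{D_s}|w'|\,Q[f]\,dx\,ds .
$$
Our two energies are
$$
\cE=\cE_{w_1}[Z^{\le N}\phi],\qquad \cF=\cE_{w_2}[Z^{\le N}\psi].
$$
At $t=0$ we have $|h|_{N-2}\les\ve$ by Sobolev's inequality. Lemma
\ref{le:compare} and $w_1\le2$ then give the first of the bounds
\begin{equation}\label{initial}
\cE(0)\le\sqrt2\,\ve+C\ve^2,\qquad \cF(0)\les\ve .
\end{equation}
The second follows from the first and $\|f/r\|\le2\|\nabla f\|$, since
$\psi(0,\cdot)$ is supported in $r\le4$.

Until the end of Section \ref{se:einstein} we work on an interval $[0,T]$,
$T<T_*$, on which
\begin{equation}\label{boot}
\cE(t)\le2\ve\tau^\de .
\end{equation}
This is the only bootstrap assumption.

\begin{lemma}\label{le:decay}
In $D$ we have
\begin{gather}
|\pa\phi|_{N-2}+|\pa\psi|_{N-2}+u^{-1}|\phi|_{N-2}\les\ve\tau^{-1+\de}u^{-1/2},
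\label{decay}\\
|\lambda|_N\les\tau^{-1}\big(\ve+\cI|\phi|_{N+1}\big),\qquad
|\lambda|_{N-3}\les\ve u/\tau .\label{lam}
\end{gather}
In particular $|\phi|_{N-2}\les\ve$ on $[0,T]\times\R^3$.
\end{lemma}

\begin{proof}
The bound for $\pa\phi$ follows from \eqref{KS} and \eqref{boot}. Integrating
radially from $r=r_t$, where \eqref{ext1} holds, we get
\begin{equation}\label{radial}
|f|_n\les\ve/\tau+\cI|\pa f|_n,\qquad f=\phi\text{ or }\lambda,\quad n\le N .
\end{equation}
This gives the bound for $\phi$, and the bound for $\pa\psi$ follows from
$|\pa\psi|_n\les|\pa\phi|_n+\tau^{-1}|\phi|_n$. By \eqref{syslam} and
\eqref{leibniz}, $|\pa\lambda|_n\les\tau^{-1}|\phi|_{n+1}$. Insert this in
\eqref{radial} with $n=N$ and with $n=N-3$, using $|\phi|_{N-2}\les\ve$ in the
second case.
\end{proof}

The error terms will be bounded by the single function
$$
W=\frac{|\pa\phi|_N}{\tau^{1/2}}+\frac{|\phi|_{N+1}}{\tau u^{1/2}}
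+\frac{\cI|\phi|_{N+1}}{\tau u^{3/2}}\quad\text{in }D,\qquad
W=0\quad\text{outside }D.
$$

\begin{lemma}\label{le:W}
We have $\displaystyle\int_0^T\tau^{-3/4}\|W\|\,dt\les\ve$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{W2}
\int_0^t\|W\|^2ds\les\ve^2\tau^{4\de}.
\end{equation}
For the first term of $W$ this is immediate from \eqref{boot}. By \eqref{hardy} the
third term is controlled by the second. For the second, \eqref{QZ} and
\eqref{decay} give
$$
\frac{|\phi|_{N+1}^2}{\tau^2u}\les\frac{Q[Z^{\le N}\phi]}u+\frac{|\phi|^2}{\tau^2u}
\les\tau^{2\de}|w_1'|\,Q[Z^{\le N}\phi]+\ve^2\tau^{-4+2\de}.
$$
Since $D_t$ has volume $\les\tau^3$, \eqref{W2} follows from \eqref{boot}.

By \eqref{W2} and the Cauchy--Schwarz inequality, the interval
$2^j\le\tau\le2^{j+1}$ contributes at most $C\ve\,2^{-j/4}2^{2\de j}$ to the
integral in the lemma. This is summable, because $2\de=1/5<1/4$.
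\end{proof}

\section{The energy estimate for the wave equation on a curved background}

\begin{prop}\label{pr:energy}
Let $w=w_1$ or $w_2$. If $f$ is smooth on $[0,T]\times\R^3$ and
$\pa f=O(r^{-2})$ as $r\to\infty$, then
$$
\cE_w[f](t)\le(1+C\ve)\,\cE_w[f](0)
+C\int_0^t\Big(\frac\ve\tau\,\cE_w[f]+\|w^{1/2}Pf\|\Big)ds .
$$
\end{prop}

\begin{proof}
Consider the current
$J^\al=\de^\al_0\,\fg^{\be\gamma}\pa_\be f\,\pa_\gamma f-2\fg^{\al\be}\pa_\be f\,\pa_tf$.
Since $\pa_\al\fg^{\al\be}=0$,
$$
\pa_\al J^\al=\pa_t\phi^{\be\gamma}\,\pa_\be f\,\pa_\gamma f-2Pf\,\pa_tf,\qquad
J^0=(1+O(\ve))|\pa f|^2 .
$$
In $D$ we have $\pa f=\ell\,\pa_tf+O(Q[f]^{1/2})$. So for any symmetric tensor $k$,
$$
|k^{\be\gamma}\pa_\be f\,\pa_\gamma f|
\les\sum_\gamma|\ell_\be k^{\be\gamma}|\,|\pa f|^2+|k|\,Q[f].
$$
Take first $k=\pa_t\phi$. By \eqref{good} and \eqref{decay},
$|\ell_\be k^{\be\gamma}|\les\ve/\tau$ and
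$|k|\les\ve u^{-3/2+\de}\le\ve u^{-1-2\de}$. Thus
$$
|\pa_t\phi^{\be\gamma}\,\pa_\be f\,\pa_\gamma f|
\les\frac\ve\tau|\pa f|^2+\ve u^{-1-2\de}Q[f].
$$
Next, $du=(1+|y|^2)dt-2y\cdot dx$, so by \eqref{Q}
$$
J^\al\pa_\al u=Q[f]+(1+|y|^2)\phi^{\be\gamma}\pa_\be f\,\pa_\gamma f
-2\phi^{\al\be}\pa_\al u\,\pa_\be f\,\pa_tf .
$$
For the middle term take $k=\phi$ and use \eqref{lam}. For the last term,
\eqref{ids} and \eqref{lam} give
$|\phi^{\al\be}\pa_\al u|\le2|\lambda|+u|\phi|/\tau\les\ve u/\tau$. Thus
$$
\big|J^\al\pa_\al u-Q[f]\big|\les\frac{\ve u}\tau|\pa f|^2+\ve\,Q[f].
$$
Together with \eqref{weights}, these bounds show that for small $\ve$
$$
\pa_\al(wJ^\al)+\tfrac12|w'|\,Q[f]\le\frac{C\ve}\tau\,w|\pa f|^2+2w|Pf||\pa f| .
$$
This also holds outside $D$, where $w'=0$ and $|\pa\phi|\les\ve/\tau$.

The weight is Lipschitz, so integration in $x$ produces no term on $\pa D_t$. Let
$Y$ be defined like $\cE_w[f]$, with $J^0$ in place of $|\pa f|^2$. Then
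$Y=(1+O(\ve))\cE_w[f]$, and we have shown that
$(Y^2)'\les(\ve Y/\tau+\|w^{1/2}Pf\|)\,Y$. Divide by $Y$ and integrate.
\end{proof}

\section{Energy estimates for the Einstein equations}\label{se:einstein}

\begin{lemma}\label{le:source}
In $D$ we have
\begin{align}
|PZ^{\le N}\phi|&\les\frac\ve\tau|\pa\phi|_N+\ve\tau^{-3/4}W
+|\pa\psi|_{N-2}|\pa\psi|_N,\label{srcphi}\\
u^{-1/4}|PZ^{\le N}\psi|&\les\frac\ve\tau\,u^{-1/4}|\pa\psi|_N+\tau^{-3/4}W.
\label{srcpsi}
\end{align}
\end{lemma}

\begin{proof}
{\bf The commutators.} Let $f=\phi$ or $\psi$. By \eqref{ids},
$$
P=\Box+\lambda^\be\pa_t\pa_\be+\tau^{-1}\phi^{i\be}\Omega_i\pa_\be .
$$
Apply a product of at most $N$ operators $Z+c_Z$ to $Pf$. The Leibniz rule, the
commutation relations and \eqref{gain} give
$$
|PZ^{\le N}f|\les|Pf|_N+\sum_{j+n\le N,\ n<N}
\Big(\frac{|\lambda|_j}u+\frac{|\phi|_j}\tau\Big)|\pa f|_{n+1}.
$$
If $j\le N-3$, the bracket is $\les\ve/\tau$ by Lemma \ref{le:decay}. If
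$j\ge N-2$, then $n+1\le3\le N-2$, so \eqref{decay} applies to $|\pa f|_{n+1}$. In
this case \eqref{lam} bounds the bracket by a constant times
$$
\frac\ve\tau+\frac{\cI|\phi|_{N+1}}{\tau u}+\frac{|\phi|_N}\tau
\le\frac\ve\tau+u^{1/2}W .
$$
Hence
\begin{equation}\label{comm}
|PZ^{\le N}f|\les|Pf|_N+\frac\ve\tau|\pa f|_N+\ve\tau^{-1+\de}W .
\end{equation}

{\bf The inhomogeneous terms.} When $Z^{\le N}$ is applied to a remainder, at most
one factor in each product carries more than $N-2$ vector fields. By
\eqref{leibniz} and \eqref{decay},
\begin{align*}
|\cR|_N&\les\big(\tau^{-1}+|\pa\phi|_{N-2}\big)|\phi|_{N-2}\,|\pa\phi|_N
+\Big(\frac{|\pa\phi|_{N-2}}\tau+\frac{|\phi|_{N-2}}{\tau^2}
+|\pa\phi|_{N-2}^2\Big)|\phi|_{N+1}\\
&\les\ve\tau^{-3/2+2\de}|\pa\phi|_N+\ve\tau^{-2+2\de}u^{-1/2}|\phi|_{N+1}
\ \le\ \ve\tau^{-1+2\de}W .
\end{align*}
The other two terms in Lemma \ref{le:system} satisfy
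\begin{gather*}
|q(\pa_t\psi)\,\ell\otimes\ell|_N\les|\pa\psi|_{N-2}|\pa\psi|_N,\\
u^{-1/4}|\cO(\tau^{-2}Z^{\le1}\phi)|_N\les\tau^{-1}u^{1/4}W\le\tau^{-3/4}W .
\end{gather*}
The last line is the reason for the weight $w_2$. Insert these bounds in
\eqref{comm} and use $-1+2\de<-3/4$.
\end{proof}

\begin{prop}\label{pr:close}
On $[0,T]$ we have $\cF\les\ve\tau^{C\ve}$ and $\cE\le\frac32\ve\tau^{C\ve}$.
\end{prop}

\begin{proof}
{\bf The estimate for $\psi$.} By \eqref{srcpsi} and \eqref{ext2},
$$
\|w_2^{1/2}PZ^{\le N}\psi\|\les\frac\ve\tau\cF+\tau^{-3/4}\|W\|+\ve\tau^{-3/2}.
$$
Proposition \ref{pr:energy}, Lemma \ref{le:W} and \eqref{initial} give
$\cF(t)\les\ve+\int_0^t\ve\tau^{-1}\cF\,ds$. By Gronwall's inequality,
$\cF\les\ve\tau^{C\ve}$.

{\bf The quadratic term.} Let $\varrho=(1+u^2)^{-1/8}$. Then $\varrho^2\le w_2$
everywhere and $\varrho\sim u^{-1/4}$ in $D$. We have $Su=u$, $\Omega_iu=-y_iu$,
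$\Omega_{ij}u=0$ and $\pa u=\cO(1)$. Hence $|\varrho|_2\les\varrho$ on the support
of $\psi$. Applying \eqref{KS} to $\varrho\,\pa Z^{\le N-2}\psi$, we obtain
$|\pa\psi|_{N-2}\les\tau^{-1}u^{-1/4}\cF$ in $D$. Therefore
$$
\big\|\,|\pa\psi|_{N-2}|\pa\psi|_N\big\|_{L^2(D_t)}
\les\tau^{-1}\cF^2\les\ve^2\tau^{-1+C\ve}.
$$

{\bf The estimate for $\phi$.} By this bound, \eqref{srcphi} and \eqref{ext2},
\begin{equation}\label{srcL2}
\|PZ^{\le N}\phi\|\les\frac\ve\tau\cE+\ve\tau^{-3/4}\|W\|+\ve^2\tau^{-1+C\ve}.
\end{equation}
Proposition \ref{pr:energy}, Lemma \ref{le:W} and \eqref{initial} now give, with a
single constant $C$,
$$
\cE(t)\le\sqrt2\,\ve+C\ve^2
+C\int_0^t\Big(\frac\ve\tau\cE+\ve^2\tau^{-1+C\ve}\Big)ds .
$$
The right side $Y$ satisfies $(\tau^{-C\ve}Y)'\le C\ve^2/\tau$. So for small $\ve$
\[
\cE\le\big(\sqrt2\,\ve+C\ve^2+C\ve^2\log\tau\big)\tau^{C\ve}
\le\tfrac32\ve\,(1+C\ve\log\tau)\,\tau^{C\ve}\le\tfrac32\ve\,\tau^{2C\ve}.\qedhere
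\]
\end{proof}

\begin{proof}[Proof of global existence and of \eqref{mainE}]
The function $\cE$ is continuous, and by \eqref{initial} it satisfies \eqref{boot}
strictly at $t=0$. If $C\ve\le\de$, Proposition \ref{pr:close} improves the
constant in \eqref{boot} from $2$ to $3/2$. So \eqref{boot} and its consequences
hold on all of $[0,T_*)$. Lemma \ref{le:decay} and \eqref{hphi} give
$|h|_2\les\ve$, and hence $T_*=\infty$. Finally, by Lemma \ref{le:compare},
$$
\|\pa Z^{\le N}h\|\le\cE+C\cE^2\le2\ve\tau^{C_N\ve}\le4\ve(1+t)^{C_N\ve}
$$
for a suitable $C_N$ and small $\ve$. This is \eqref{mainE}.
\end{proof}

\begin{remark}
The constant $16$ does not depend on the conventions in $E_N$. Suppose that $E_N$
is defined without the field $Z=\pa_t$, or with the components $\mu\le\nu$ only.
By \eqref{reduced} our $E_N(0)$ is then $O(\ve^2)$, so everything above holds with
$C\ve$ in place of $\ve$. Apply Proposition \ref{pr:energy} and \eqref{srcL2} once
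more, to the relevant components of $Z^{\le N}\Lambda\phi$. Their energy norm is at
most $\sqrt2\,\ve+C\ve^2\tau^{C\ve}\log\tau$, and \eqref{mainE} follows as before.
\end{remark}

\section{The decay estimate for the metric}

We now prove \eqref{mainD}. By \eqref{hphi} it is enough to do so for $\phi$. Write
$\phi=\phi_0+\phi_1$, where $\Box\phi_0=0$ and $\phi_1$ has zero Cauchy data.

By \eqref{einstein} and \eqref{gain},
$|\Box\phi|_2\les(u^{-1}|\phi|_2+|\pa\phi|_2)\,|\pa\phi|_3$ in $D$. Since
$\|u^{-1}\|_{L^2(D_t)}\les\tau$, the inequalities \eqref{radial} and \eqref{hardy}
give $\|u^{-1}|\phi|_2\|_{L^2(D_t)}\les\ve+\cE$. Using \eqref{ext2} outside $D$, we
obtain
$$
\int_{\R^3}|\Box\phi|_2\,dx\les(\ve+\cE)^2\les\ve^2\tau^{C\ve},
$$
where we may take $C\ge1$. H\"ormander's inequality \eqref{Hor} then gives
$$
(1+t)|\phi_1|\les\int_0^t\ve^2\tau^{-1+C\ve}ds\le\ve\tau^{C\ve}.
$$

It remains to show that $|\phi_0|\les\ve/(1+t)$. For $r>1$ we have
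$\phi(0,x)=MA/r+O(M^2r^{-2})$ with a constant matrix $A$, and this expansion can be
differentiated. Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,1/2]$ and
$\zeta=1$ on $[3/4,\infty)$. The function $MA\,\zeta(r-t)/r$ is a free wave of size
$O(\ve/(1+t))$. Its difference $f$ from $\phi_0$ has data satisfying
$$
|f(0,x)|\les\ve(1+r)^{-2},\qquad|\pa f(0,x)|\les\ve(1+r)^{-3}.
$$
Let $\Sigma$ be the sphere with center $x$ and radius $t$. By Kirchhoff's formula,
$$
|f(t,x)|\les\frac\ve{t^2}\int_\Sigma\frac{dS(z)}{(1+|z|)^2}
+\frac\ve t\int_\Sigma\frac{dS(z)}{(1+|z|)^3}.
$$
For $t\le1$ this is $O(\ve)$. The part of $\Sigma$ in $|z|\le R$ has area at most
$4\pi R^2$, so the second integral is $O(1)$. By the Cauchy--Schwarz inequality the
first is then $O(t)$. Hence $|f|\les\ve/(1+t)$, and the proof of Theorem
\ref{th:main} is complete.\qed

\section{Initial data and geodesic completeness}

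We finish with the proof of Theorem \ref{th:geom}.

{\bf The initial data.} The reduction to Theorem \ref{th:main} is the standard one
used in \cite{LR2}. After rescaling by a factor of two we may assume that the data
are Schwarzschild for $r>1/2$. With $\zeta$ as above, the diffeomorphism
$x\mapsto(1+\zeta(r)M^2r^{-2})x$ turns $g_0$ into the spatial part of $g_s$ in the
region $r>1$. In the new coordinates set, at $t=0$,
$$
a^2=1-\frac{4M\zeta(r)}{r+2M},\qquad g=-a^2dt^2+g_0,\qquad
\pa_tg_{ij}=-2a(k_0)_{ij}.
$$
The four equations \eqref{gauge} determine $\pa_tg_{0\mu}$ uniquely. Since $g_s$
satisfies them, the data equal $(g_s,0)$ for $r>1$. In the unit ball $(h,\pa_th)$
is small in $H^6\times H^5$. Expressing the higher time derivatives by
\eqref{reduced}, we see that $E_5(0)$ is small. So Theorem \ref{th:main} applies
with $N=5$.

By \eqref{decay} and \eqref{ext1}, the components of the curvature tensor are
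$O(\tau^{-1+\de})$. Theorem \ref{th:geom} is therefore a consequence of the
following result.

\begin{prop}
Let $\gamma(\sigma)$, $0\le\sigma<\sigma_*$, be a future directed causal geodesic,
affinely parametrized and maximally extended. Then $dt/d\sigma$ is bounded above
and below by positive constants. Consequently $\sigma_*=\infty$, and $t\to\infty$
along $\gamma$.
\end{prop}

\begin{proof}
Since $h$ is small, $dt/d\sigma>0$ and the vector $V=d\gamma/dt=(1,v)$ has
$|v|\le2$. A prime will denote $d/dt$ along $\gamma$. The quantity
$e=-g(\pa_t,d\gamma/d\sigma)$ is comparable to $dt/d\sigma$. The geodesic equation
gives $de/d\sigma=-\frac12(\pa_tg)(d\gamma/d\sigma,d\gamma/d\sigma)$, so
$$
|(\log e)'|\les|(\pa_tg)(V,V)| .
$$

In $D$ we have $u'=|v-y|^2+1-|v|^2$, and causality gives $1-|v|^2\ge-C|\phi|$. So
for a large constant $C_0$,
$$
\vartheta:=u'+C_0|\phi|\ge|v-y|^2+|m(V,V)|+|\phi| .
$$
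Now $(V^\mu)=-(\ell^\mu)+(0,v-y)$ and
$\pa_tg=\Lambda\pa_t\phi+O(|\phi||\pa\phi|)$. Hence \eqref{good} and \eqref{decay}
give
$$
|(\pa_tg)(V,V)|\les\tau^{-1}|\phi|_1+|\pa\phi|\,\vartheta
\les\tau^{-3/2+\de}+\tau^{-1+\de}u^{-1/2}\vartheta .
$$
Let $b=\tau^{-1+\de}\max(u,1)^{1/2}$, so that $0<b\le1$. The last term above equals
$2b'+O(\tau^{-3/2+\de})$. Outside $D$, both $\pa g$ and $b'$ are
$O(\tau^{-3/2+\de})$. Thus, almost everywhere on $\gamma$,
$$
|(\log e)'|\le C_1b'+C_2\tau^{-3/2+\de}.
$$
Integrating, we find that $\log e$ is bounded, which is the first claim. If
$\sigma_*$ were finite, $\gamma$ and its tangent would stay in a compact set, and
$\gamma$ could be extended. So $\sigma_*=\infty$, and the lower bound on
$dt/d\sigma$ gives $t\to\infty$.
\end{proof}

\begin{thebibliography}{BFJST}

\bibitem[A]{A} S. Alinhac, The null condition for quasilinear wave equations in
two space dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.

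\bibitem[BFJST]{BFJST} L. Bigorgne, D. Fajman, J. Joudioux, J. Smulevici and
M. Thaller, Asymptotic stability of Minkowski space-time with non-compactly
supported massless Vlasov matter, arXiv:2003.03346.

\bibitem[CB]{CB} Y. Choquet-Bruhat, Th\'eor\`eme d'existence pour certains
syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires,
\emph{Acta Math.} 88 (1952), 141--225.

\bibitem[C-K]{CK} D. Christodoulou and S. Klainerman, \emph{The global nonlinear
stability of the Minkowski space}, Princeton University Press, 1993.

\bibitem[C-D]{CD} P. Chru\'sciel and E. Delay, Existence of non-trivial, vacuum,
asymptotically simple spacetimes, \emph{Class. Quantum Grav.} 19 (2002), L71--L79.

\bibitem[Co]{Co} J. Corvino, Scalar curvature deformation and a gluing
construction for the Einstein constraint equations, \emph{Comm. Math. Phys.} 214
(2000), 137--189.

\bibitem[D]{D} S. Dong, Asymptotic behavior of the solution to the
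Klein--Gordon--Zakharov model in dimension two, arXiv:2006.04443.

\bibitem[Fr]{Fr} H. Friedrich, On the existence of $n$-geodesically complete or
future complete solutions of Einstein's field equations with smooth asymptotic
structure, \emph{Comm. Math. Phys.} 107 (1986), 587--609.

\bibitem[G]{G} S. Ghanem, Decoupled energy estimates for tensorial non-linear wave
equations and applications, arXiv:2603.00799.

\bibitem[Hi]{Hi} P. Hintz, Exterior stability of Minkowski space in generalized
harmonic gauge, arXiv:2302.13804.

\bibitem[H-V]{HV} P. Hintz and A. Vasy, Stability of Minkowski space and
polyhomogeneity of the metric, arXiv:1711.00195.

\bibitem[H1]{H1} L. H\"ormander, $L^1$, $L^\infty$ estimates for the wave
operator, in \emph{Analyse math\'ematique et applications}, Gauthier-Villars,
1988, 211--234.

\bibitem[H2]{H2} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic
differential equations}, Springer, 1997.

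\bibitem[Ke]{Ke} J. Keir, The weak null condition and global existence using the
$p$-weighted energy method, arXiv:1808.09982.

\bibitem[K1]{K1} S. Klainerman, Uniform decay estimates and the Lorentz invariance
of the classical wave equation, \emph{Comm. Pure Appl. Math.} 38 (1985), 321--332.

\bibitem[K2]{K2} S. Klainerman, The null condition and global existence to
nonlinear wave equations, \emph{Lectures in Appl. Math.} 23 (1986), 293--326.

\bibitem[L-L]{LL} L. Landau and E. Lifshitz, \emph{The classical theory of
fields}, 4th ed., Pergamon, 1975.

\bibitem[L-M1]{LM1} P. G. LeFloch and Y. Ma, The global nonlinear stability of
Minkowski space for self-gravitating massive fields, arXiv:1511.03324.

\bibitem[L-M2]{LM2} P. G. LeFloch and Y. Ma, Stability of Minkowski spacetime in
wave coordinates with arbitrarily slow decay, arXiv:2612.50780.

\bibitem[L-R1]{LR1} H. Lindblad and I. Rodnianski, The weak null condition for
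Einstein's equations, \emph{C. R. Math. Acad. Sci. Paris} 336 (2003), 901--906.

\bibitem[L-R2]{LR2} H. Lindblad and I. Rodnianski, Global existence for the
Einstein vacuum equations in wave coordinates, \emph{Comm. Math. Phys.} 256
(2005), 43--110; arXiv:math/0312479.

\bibitem[L-R3]{LR3} H. Lindblad and I. Rodnianski, The global stability of
Minkowski space-time in harmonic gauge, \emph{Ann. of Math.} 171 (2010),
1401--1477.

\bibitem[L-T]{LT} H. Lindblad and M. Taylor, Global stability of Minkowski space
for the Einstein--Vlasov system in the harmonic gauge, arXiv:1707.06079.

\bibitem[LOW]{LOW} J. Luk, S.-J. Oh and C. Warnick, Stability of the Minkowski
spacetime in Newman--Unti gauge, arXiv:2606.31090.

\bibitem[R]{R} H. Ringstr\"om, \emph{The Cauchy problem in general relativity},
European Mathematical Society, 2009.

\bibitem[Sh]{Sh} D. Shen, The stability of Minkowski spacetime, arXiv:2605.26506.

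\bibitem[So]{So} C. Sogge, \emph{Lectures on non-linear wave equations}, 2nd ed.,
International Press, 2008.

\end{thebibliography}

\end{document}
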